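\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ev}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\En}{\mathcal{E}}

\title{Fast graphs, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vir\'ag showed that the hitting time of a distant set in a weighted
graph can be bounded from below, in mean and in large deviations, by
comparison with a biased walk on the integers. We give a short proof of
both parts of his theorem. An inequality in two real variables, summed
over the edges, replaces the decomposition into paths and the
optimization that follows it. If the starting vertex has no loop, the
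factor $2$ in the volume condition can be dropped.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $V$ be a countable set and let $w\ge0$ be a symmetric function on
$V\times V$ whose row sums $w_x=\sum_y w(x,y)$ are positive and finite.
The pairs with $w(x,y)>0$, loops included, are the edges of the weighted
graph $G=(V,w)$. The random walk $\{X_k\}$ on $G$ steps from $x$ to $y$
with probability $w(x,y)/w_x$. We start it at a vertex $o$ and ask how
small the hitting time $T_{oz}$ of a nonempty set $z\subset V$ can be.
The answer involves the weight $w_z=\sum_{x\in z}w_x$ and the effective
resistance $r_{oz}$, given by
\[
 \frac1{r_{oz}}=\inf_{f(o)=1,\ f|_z=0}\En(f),\qquad
 \En(f)=\frac12\sum_{x,y}w(x,y)\bigl(f(x)-f(y)\bigr)^2 .
\]

The basic example is the line of integers with weight $g^k$ on the edge
$(k,k+1)$, where $g>1$. Write $T'_{0n}$ for the time this biased walk
needs to get from $0$ to $n$. The mean $m_g$ and the rate function $I_g$
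of $T'_{01}$ are given by
\begin{equation}\label{e:rate}
 m_g=\frac{g+1}{g-1},\qquad
 e^{-I_g(a)}=\frac g{a+1}\Bigl(\frac g{a^2-1}\Bigr)^{\frac{a-1}2}
 \Bigl(\frac{2a}{g+1}\Bigr)^a ,
\end{equation}
with the value at $a=1$ defined by continuity. The main theorem of
Vir\'ag (2002) says that a graph with comparable weights cannot do
better than this example.

\begin{thm}[Vir\'ag]\label{t:main}
Suppose that $\dist(o,z)\ge n+1$, where $n\ge0$ is an integer, and that
$g>1$ satisfies one of the conditions
\begin{itemize}
\item[(a)] $(g-1)^2g^{n-2}\ge 2w_z/w_o$,
\item[(b)] $g^n\ge w_zr_{oz}$.
\end{itemize}
Then
\begin{align*}
 \ev T_{oz}&\ge m_gn+1,\\
 \pr(T_{oz}\le an+1)&\le e^{-I_g(a)n}\qquad(1\le a\le m_g).
\end{align*}
\end{thm}

The original statement takes $g$ to give equality in (a) or (b). For
$n\ge1$ the value given by (b) does exceed $1$, since
$r_{oz}\ge1/w_o+1/w_z$ (take $f$ constant off $z\cup\{o\}$). The range of
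$a$, implicit in the original, is that of the lower tail.

Like Vir\'ag, we obtain the theorem from a bound on the Laplace
transform. We use the convention $\beta^\infty=0$.

\begin{pro}\label{p:main}
Under either condition of Theorem \ref{t:main},
\[
 \ev\beta^{T_{oz}}\le\ev\beta^{T'_{0n}+1}\qquad(0<\beta<1).
\]
If $w(o,o)=0$, this remains true with $w_z/w_o$ in place of $2w_z/w_o$
in (a), and so does Theorem \ref{t:main}.
\end{pro}

Theorem \ref{t:main} is a relative of the estimate of Carne (1985) and
Varopoulos (1985), and a form of the bound on the mean in case (b) goes
back to Vir\'ag (2000). The only earlier proof of the full theorem that
we know is the one in Vir\'ag (2002). It encodes a killed walk as a flow
with losses, identifies the extreme points of a convex set of such
flows, and so reduces the problem to mixtures of paths. These are then
optimized over; in case (a) this takes a Lagrange multiplier analysis in
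four variables. The proof below uses none of these steps.

We do keep Vir\'ag's killed walk and its node law, and our inequality for
a single edge is a tangent line form of a convexity property that he
uses along paths (Remark \ref{r:compare}). The device of multiplying an
equation by a power of its solution and an exponential of the distance
is borrowed from heat kernel theory; see Davies (1987) and Carlen,
Kusuoka and Stroock (1987). Here the power and the exponential are tuned
to the biased walk, so that no constant is lost. A related summation,
with the logarithm of the voltage as multiplier and no distance factor,
is used by Chiclana (2026) to bound the variance of hitting times. No
result from these papers is needed in what follows.

Section \ref{s:outline} gives the plan, and Section \ref{s:sum} contains
the main estimate. Case (b) is completed in Section \ref{s:Laplace} and
case (a) in Section \ref{s:a}.

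\section{Outline of the proof}\label{s:outline}

For $n=0$ all claims follow from $T_{oz}\ge1$, so let $n\ge1$. Either
condition forces $w_z<\infty$. Write $|x|=\dist(o,x)$ and
$w(x,z)=\sum_{y\in z}w(x,y)$. Fix $\beta\in(0,1)$ and put
$s=\ev\beta^{T'_{01}}\in(0,1)$. By the Markov property
$\ev\beta^{T'_{0n}}=s^n$, and
\begin{equation}\label{e:s}
 (g+1)s=\beta(g+s^2).
\end{equation}
Our aim is thus to show $\ev\beta^{T_{oz}}\le\beta s^n$.

Let $D$ be a finite set containing $o$, disjoint from $z$, and lying in
the component of $o$. Define
\[
 v(x)=\frac1{w_x}\sum_{k\ge0}\beta^k\,\pr(X_0,\dots,X_k\in D,\ X_k=x).
\]
This function is nonnegative and vanishes off $D$. Conditioning on the
last step and using the symmetry of $w$, we get the \textbf{node law}
\begin{equation}\label{e:node}
 \sum_y w(x,y)\bigl(v(x)-\beta v(y)\bigr)=\one(x=o)\qquad(x\in D),
\end{equation}
as well as
\begin{equation}\label{e:S}
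 S_D:=\ev\bigl[\beta^{T_{oz}};\ X_k\in D\text{ for all }k<T_{oz}\bigr]
 =\beta\sum_x w(x,z)v(x).
\end{equation}
As $D$ increases to the component of $o$ with $z$ removed, $S_D$
increases to $\ev\beta^{T_{oz}}$. It is therefore enough to prove
$S_D\le\beta s^n$ for each $D$.

We will multiply (\ref{e:node}) by $\kappa^{-|x|}v(x)^q$, for suitable
constants $\kappa$ and $q$, and sum over $x\ne o$. Every edge away from
$o$ then makes a nonnegative contribution, and the edges into $z$
control $S_D$. Only the edges at $o$ are left to estimate, and this is
the one place where (a) and (b) differ.

\section{Summing over the edges}\label{s:sum}

Set $\tau=s/g$. On the biased line the function $k\mapsto\tau^k$ makes
the left side of (\ref{e:node}) vanish, so we look for an inequality that
is sharp when the values at the two ends of an edge have ratio $\tau$.

The function $\sigma(t)=(\beta-t)/(1-\beta t)$ is concave on $[0,1]$,
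since its derivative $-(1-\beta^2)/(1-\beta t)^2$ decreases. Equation
(\ref{e:s}) says that $\sigma(\tau)=s$. Define $q>0$ and
$\kappa\in(0,1)$ by
\begin{equation}\label{e:q}
 qs=-\tau\sigma'(\tau)=\frac{\tau(1-\beta^2)}{(1-\beta\tau)^2},
 \qquad \kappa=s\tau^q .
\end{equation}
The graph of $\sigma$ lies below its tangent at $\tau$:
\begin{equation}\label{e:tangent}
 \sigma(t)\le s\,(1+q-qt/\tau)\qquad(0\le t\le1).
\end{equation}
We also have
\begin{equation}\label{e:amgm}
 u^q(1+q-qu)\le1\qquad(u\ge0),
\end{equation}
since the left side has derivative $q(1+q)u^{q-1}(1-u)$ and equals $1$ at
$u=1$.

\begin{lem}[One edge]\label{l:edge}
If $0\le B\le A$, then
$B^q(\beta A-B)\le\kappa A^q(A-\beta B)$.
\end{lem}

\begin{proof}
We may assume $A>0$. Let $t=B/A$. By (\ref{e:tangent}), and
(\ref{e:amgm}) with $u=t/\tau$, we have $t^q\sigma(t)\le s\tau^q=\kappa$.
Multiply this by $A^q(A-\beta B)$.
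\end{proof}

The edges at $o$ enter through the quantity
\[
 \Phi=\sum_{x\ne o}w(o,x)\,v(x)^q\bigl(\beta v(o)-v(x)\bigr).
\]

\begin{lem}[All edges]\label{l:sum}
If $\Phi\le\kappa\,(g^n/w_z)^q$, then $S_D\le\beta s^n$.
\end{lem}

\begin{proof}
Let $D'=D\setminus\{o\}$. By the node law,
\begin{equation}\label{e:zero}
 \sum_{x\in D'}\sum_y
 w(x,y)\,\kappa^{-|x|}v(x)^q\bigl(v(x)-\beta v(y)\bigr)=0 .
\end{equation}
We sort the terms according to the position of $y$.

The terms with $y\in D'$ have a nonnegative sum. Indeed, those with
$y=x$ are nonnegative. For distinct neighbors $x,y\in D'$, labeled so
that $A=v(x)\ge v(y)=B$, the terms $(x,y)$ and $(y,x)$ add up to $w(x,y)$
times
\[
 \kappa^{-|x|}A^q(A-\beta B)-\kappa^{-|y|}B^q(\beta A-B)
 \ \ge\ \bigl(\kappa^{-|x|}-\kappa^{1-|y|}\bigr)A^q(A-\beta B)\ \ge\ 0,
\]
by Lemma \ref{l:edge} and $|y|\le|x|+1$.

The terms with $y\notin D$ are nonnegative, because $v(y)=0$. Every
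neighbor $x$ of $z$ has $|x|\ge n\ge1$, so the terms with $y\in z$ alone
contribute at least $\kappa^{-n}\sum_x w(x,z)v(x)^{1+q}$.

The terms with $y=o$ add up to $-\Phi/\kappa$. Hence (\ref{e:zero}) gives
\[
 \sum_x w(x,z)v(x)^{1+q}\le\kappa^{n-1}\Phi .
\]
Now (\ref{e:S}), H\"older's inequality and $\sum_x w(x,z)=w_z$ yield
\[
 (S_D/\beta)^{1+q}\le w_z^q\sum_x w(x,z)v(x)^{1+q}
 \le w_z^q\kappa^{n-1}\Phi\le(\kappa g^q)^n=s^{n(1+q)} .\qedhere
\]
\end{proof}

\section{Laplace domination}\label{s:Laplace}

\begin{proof}[Proof of Proposition \ref{p:main}, case (b)]
By the node law $v(o)>0$, and $v(x)\le\beta\max v$ for $x\ne o$. So $v$
is largest at $o$. Lemma \ref{l:edge} and the node law at $o$ then give
\[
 \Phi\le\kappa\,v(o)^q\sum_x w(o,x)\bigl(v(o)-\beta v(x)\bigr)
 =\kappa\,v(o)^q ,
\]
where the added term $x=o$ is nonnegative. The node law also shows that
\[
 \En(v)=\sum_{x,y}w(x,y)v(x)\bigl(v(x)-v(y)\bigr)
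 \le\sum_{x,y}w(x,y)v(x)\bigl(v(x)-\beta v(y)\bigr)=v(o).
\]
Taking $f=v/v(o)$ in the definition of resistance, we find
$v(o)\le r_{oz}\le g^n/w_z$. Thus Lemma \ref{l:sum} applies.
\end{proof}

The passage from the proposition to the theorem is standard, and is the
same in every case.

\begin{proof}[Proof of Theorem \ref{t:main}, given Proposition \ref{p:main}]
As $\beta\uparrow1$, the quotient $(1-\beta^T)/(1-\beta)$ increases to
$T$ for each $T\in\{1,2,\dots,\infty\}$. Hence
$\ev T_{oz}\ge\ev T'_{0n}+1=m_gn+1$. Next, by Markov's inequality,
\[
 \pr(T_{oz}\le an+1)\le\beta^{-an-1}\ev\beta^{T_{oz}}
 \le(s\beta^{-a})^n .
\]
Relation (\ref{e:s}) is an increasing bijection between $\beta\in(0,1)$
and $s\in(0,1)$. For $1<a<m_g$ we may thus choose $\beta$ so that
$s^2=g(a-1)/(a+1)$. Then
\[
 s\beta^{-a}=s^{1-a}\Bigl(\frac{g+s^2}{g+1}\Bigr)^a
 =\Bigl(\frac{a+1}{g(a-1)}\Bigr)^{\frac{a-1}2}
  \Bigl(\frac{2ag}{(a+1)(g+1)}\Bigr)^a=e^{-I_g(a)}
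\]
by (\ref{e:rate}). The case $a=1$ follows on letting $a\downarrow1$, and
for $a=m_g$ the claimed bound equals $1$.
\end{proof}

\section{Proof of the main theorem, case (a)}\label{s:a}

It remains to bound $\Phi$ in terms of $w_o$ rather than $r_{oz}$.

\begin{proof}[Proof of Proposition \ref{p:main}, case (a)]
First suppose that $w(o,o)=0$ and $(g-1)^2g^{n-2}\ge w_z/w_o$. Let
$Y=v(X_1)$, a bounded nonnegative random variable. Then
$\Phi=w_o\ev[Y^q(\beta v(o)-Y)]$, and the node law at $o$ reads
$w_ov(o)=1+\beta w_o\ev Y$. Since $Y$ and $Y^q$ increase together,
Chebyshev's association inequality gives
$\ev[Y^q]\,\ev Y\le\ev[Y^{1+q}]$. Therefore
\begin{align*}
 \Phi&=\beta\,\ev[Y^q]+\beta^2w_o\,\ev[Y^q]\,\ev Y-w_o\ev[Y^{1+q}]\\
 &\le\ev\bigl[Y^q\bigl(\beta-(1-\beta^2)w_oY\bigr)\bigr].
\end{align*}
Put $c=(1-\beta\tau)^2w_o$ and $U=cY/\tau$. By (\ref{e:q}) we have
$(1-\beta^2)w_oY=qsU$, and (\ref{e:tangent}) at $t=0$ says that
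$\beta\le s(1+q)$. So (\ref{e:amgm}) gives
\[
 \Phi\le s\,(\tau/c)^q\,\ev\bigl[U^q(1+q-qU)\bigr]\le\kappa\,c^{-q}.
\]
As $\beta\tau<1/g$, we have $c\ge(1-1/g)^2w_o\ge w_z/g^n$, and Lemma
\ref{l:sum} applies. This proves the last assertion of the proposition.

For a general $G$ satisfying (a), pass to the bipartite double cover. Its
vertex set is $V\times\{0,1\}$, and the weight between $(x,i)$ and
$(y,j)$ is $w(x,y)\one(i\ne j)$. It has no loops, and the first
coordinate of its random walk is the random walk on $G$. Start at
$(o,0)$ and take $z\times\{0,1\}$ as the target. The law of the hitting
time, the distance to the target and the weight of the starting vertex
are unchanged, while the target has weight $2w_z$. By (a), the cover
falls under the case just proved.
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\begin{rem}\label{r:compare}
The edge variable $s(x,y)$ of Vir\'ag (2002) is $\sigma(v(y)/v(x))$ in
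our notation, and his function $h$ satisfies $h(\sigma(t))=\sigma(t)/t$.
He applies Jensen's inequality to the convex function
$y\mapsto\log h(e^y)$ along each path of his decomposition. For
$0<t<\beta$, the bound $t^q\sigma(t)\le\kappa$ in Lemma \ref{l:edge} says
that this function lies above its tangent at $y=\log s$. The tangent is
the same for every edge of the graph, which is why the edges can be
summed without first being arranged into paths.
\end{rem}

\section*{References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item Carlen, E. A., Kusuoka, S. and Stroock, D. W. (1987) Upper bounds
for symmetric Markov transition functions. \emph{Ann. Inst. H. Poincar\'e
Probab. Statist.} \textbf{23}, 245--287.
\item Carne, T. K. (1985) A transmutation formula for Markov chains.
\emph{Bull. Sci. Math.} \textbf{109}, 399--405.
\item Chiclana, R. (2026) Nonconcentration of hitting times for random
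walks on graphs. Preprint, arXiv:2605.17513.
\item Davies, E. B. (1987) Explicit constants for Gaussian upper bounds
on heat kernels. \emph{Amer. J. Math.} \textbf{109}, 319--333.
\item Varopoulos, N. Th. (1985) Long range estimates for Markov chains.
\emph{Bull. Sci. Math.} \textbf{109}, 225--252.
\item Vir\'ag, B. (2000) On the speed of random walks on graphs.
\emph{Ann. Probab.} \textbf{28}, 379--394.
\item Vir\'ag, B. (2002) Fast graphs for the random walker.
\emph{Probab. Theory Relat. Fields} \textbf{124}, 50--72.
arXiv:math/0102200.
\end{enumerate}

\end{document}
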